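# Divergent Spin Conductance by Magnonic Criticality throughout the Ferromagnetic Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-wave theory predicts that the tunneling spin conductance of a magnetic quantum point contact diverges logarithmically as the effective Zeeman field vanishes. We prove that magnon interactions cannot remove this divergence. For Heisenberg reservoirs of any spin $S$ at any temperature, the conductance is bounded below by a logarithm whose amplitude is $(m/S)^5$ times the spin-wave one, where $m$ is the exact magnetization. A refined bound reaches the amplitude expected for fully renormalized magnons. Throughout the ordered phase, Ohm's law fails, the variance of the transferred spin grows at least as $t\ln t$ in the tunneling limit, and linear and planar junctions show power-law divergences.

---

Two-terminal experiments with ultracold atoms give access to transport between clean, isolated many-body reservoirs [1,2]. Mott insulators of two-component bosons realize the Heisenberg ferromagnet [3,4], so the same approach can be applied to spin currents carried by a Nambu-Goldstone mode.

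Sekino, Ominato, Tajima, Uchino, and Matsuo [5] studied two ferromagnetic insulators (FIs) joined by one weak bond, called a magnetic quantum point contact (MQPC). They predicted a spin conductance proportional to $\ln(T/h)$ at small effective Zeeman field $h$, and a breakdown of Ohm's law at the magnonic critical point $h=0$. They later found an $h^{-1/2}$ divergence for a line of bonds [6]. Related enhancements occur in planar magnetic junctions [6,7] and in Bose gases [8].

These calculations rely on independent quasiparticles. For a ferromagnet this requires $T\ll J$, where $J$ is the exchange coupling, and even there the limit $h\to0$ at fixed $T$ has not been controlled. Reference [6], Sec. III D, notes that interactions could change the behavior of a dense magnon gas at $T\sim J$ and leaves that regime open. The question matters in practice. The temperature $0.7J$ proposed for experiments [5] exceeds 80% of the spin-1/2 Curie temperature, $T_{\rm c}\simeq0.84J$ [9].

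In this Letter, we prove that the divergence occurs at every temperature with a spontaneous magnetization. We keep the tunneling limit of Refs. [5,6] and treat the reservoirs exactly. The method descends from the single-mode approximation [10] and from sum-rule inequalities for equilibrium quantities [11–13], especially Roepstorff's bound on the magnetization [12]. The new step is to apply such inequalities to a dc transport coefficient. This is possible because the conductance between identical reservoirs is the squared norm of a spectral function.

*Model.—* We use units with $\hbar=k_{\rm B}=1$. The dynamics is generated by $\hat H_{\rm L}+\hat H_{\rm R}+\hat H_{\rm T}$, with

$$
\hat H_{\alpha}=-J\sum_{\langle \mathbf r,\mathbf r'\rangle}\hat{\mathbf s}_{\mathbf r\alpha}\cdot\hat{\mathbf s}_{\mathbf r'\alpha},\qquad
\hat H_{\rm T}=-J_{\rm T}\,\hat{\mathbf s}_{\mathbf 0\rm L}\cdot\hat{\mathbf s}_{\mathbf 0\rm R}. \tag{1}
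$$

The spins have magnitude $S$, and $J,J_{\rm T}>0$. Each FI is a periodic cubic lattice of $\mathcal N$ sites, as in the plane-wave calculations of Refs. [5,6]. Its initial state is proportional to $\exp[-(\hat H_\alpha-h_\alpha\hat M_\alpha)/T]$, where $\hat M_\alpha=\sum_{\mathbf r}\hat s^z_{\mathbf r\alpha}$ and $h_\alpha>0$.

The limit $\mathcal N\to\infty$ is taken first. We write $m=\langle\hat s^z_{\mathbf r}\rangle$ for the exact magnetization in the field $h$, and $m_0=\lim_{h\to+0}m$ for its spontaneous value. The ordered phase is the set of temperatures with $m_0>0$.

Let $\rho(\omega)$ be the exact local spectral function of one FI, defined by $\langle[\hat s^+_{\mathbf 0}(t),\hat s^-_{\mathbf 0}]\rangle=\int d\omega\,e^{-i\omega t}\rho(\omega)$. It has the form $\rho(\omega)=2\sinh[(\omega+h)/2T]\,\nu(\omega)$ with $\nu\ge0$. At order $J_{\rm T}^2$, tunneling theory [5,14] gives the spin current under the bias $\Delta h=h_{\rm R}-h_{\rm L}$ and the spin conductance as

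$$
I_{\rm S}=\pi J_{\rm T}^2\sinh\frac{\Delta h}{2T}\int d\omega\,\nu_{\rm L}(\omega)\nu_{\rm R}(\omega),\qquad
L_{11}=\frac{\pi J_{\rm T}^2}{2T}\int d\omega\,\nu(\omega)^2 . \tag{2}
$$

If $\nu$ is not square integrable, then $L_{11}=\infty$. Inserting the spectral function of free magnons gives the result of Ref. [5], written here for general $S$:

$$
L_{11}^{\rm SW}\simeq AT\ln\frac Th,\qquad A=\frac{J_{\rm T}^2}{8\pi^3J^3S}. \tag{3}
$$

All the inequalities below are proved in the Supplemental Materials.

*Sum rules and magnonic criticality.—* The momentum-resolved spectral function $\rho_{\mathbf k}$ of the interacting FI is unknown, but it has three exact properties:

$$
(\omega+h)\rho_{\mathbf k}(\omega)\ge0,\qquad
\int d\omega\,\rho_{\mathbf k}=2m,\qquad
\int d\omega\,\omega\rho_{\mathbf k}\le2JS^2k^2 . \tag{4}
$$

They imply that, for every nonnegative, nonincreasing, convex function $\psi$,

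$$
\int_{\omega>-h}d\omega\,\psi(\omega)\rho_{\mathbf k}(\omega)\ge2m\,\psi\!\left(\frac{JS^2k^2}{m}\right). \tag{5}
$$

The right side is the contribution of a sharp magnon with weight $2m$ and frequency $JS^2k^2/m$. In this sense, damping and multimagnon continua can only add weight at low frequency.

Such sharp magnons would give $\nu\propto T/\sqrt\omega$ for $h\ll\omega\ll T$, and the square of this function integrates to a logarithm. Our proof uses Eq. (5) to bound the overlap of the exact $\nu$ with $1/\sqrt\omega$. That overlap in turn bounds the norm in Eq. (2).

*Spin conductance.—* Our first result holds for every spin $S$, every $T>0$, and every $h>0$:

$$
L_{11}\ge\left(\frac mS\right)^5AT\left[\ln\frac{\Theta}{h}-4\right],\qquad \Theta=\min(T,2JS). \tag{6}
$$

Since $m\ge m_0$, the conductance diverges at least logarithmically in the whole ordered phase. No assumption on the density or lifetime of magnons is needed.

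A recent preprint [15] proves Bloch's law for this model at every fixed $S$, namely $S-m_0\sim\zeta(3/2)(T/4\pi JS)^{3/2}$ as $T\to0$. With that input, the ordered phase contains all sufficiently low temperatures, and the amplitude in Eq. (6) is at least $A[1-O((T/J)^{3/2})]$. The bound therefore recovers the full spin-wave amplitude as $T\to0$.

At higher temperatures, the last sum rule in Eq. (4) includes high-frequency weight that is irrelevant to the divergence. We remove it by introducing the dynamical spin stiffness

$$
\mathcal D=\liminf_{\tau\to\infty}\ \limsup_{h\to+0}\ \mathcal D_\tau,\qquad
\mathcal D_\tau=\frac1{6\tau^2}\int_0^\tau ds\sum_{\mathbf r}r^2\,{\rm Im}\langle[\hat s^+_{\mathbf r}(s),\hat s^-_{\mathbf 0}]\rangle . \tag{7}
$$

This bulk quantity satisfies $0\le\mathcal D\le JS^2$. Our second result is that, whenever $m_0>0$,

$$
\liminf_{h\to+0}\frac{L_{11}}{T\ln(T/h)}\ge A_*,\qquad
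A_*\equiv\frac{J_{\rm T}^2m_0^5}{8\pi^3\mathcal D^3}\ge\left(\frac{m_0}S\right)^5A . \tag{8}
$$

If $\mathcal D=0$, this means that the divergence is faster than logarithmic.

Hydrodynamic theory [16] predicts sharp long-wavelength magnons at all $T<T_{\rm c}$, with $\rho_{\mathbf k}\simeq2m_0\delta(\omega-Dk^2)$. This form gives $\mathcal D=m_0D$, and inserting it into Eq. (2) gives exactly the amplitude $A_*$. We therefore expect equality in the first relation of Eq. (8), although we prove only the inequality.

The bound also has a consequence near the Curie point if one accepts the usual scaling laws $m_0\propto\xi^{-(1+\eta)/2}$ and $\mathcal D\propto\xi^{-1}$ [16]. Here $\xi$ is the correlation length and $\eta\simeq0.04$ [17]. These laws give $A_*\propto\xi^{(1-5\eta)/2}$, so the amplitude of the anomaly grows without bound as $T$ approaches $T_{\rm c}$ from below.

*Breakdown of Ohm's law for interacting magnons.—* At finite bias the two reservoirs have different spectral functions, and $I_{\rm S}$ is no longer a squared norm. Averaging over both fields restores that structure.

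Suppose that $L_{11}$ is finite for all fields in $(0,h]$, since otherwise the linear conductance is already infinite at a nonzero field. The steady current then exists for all such fields and obeys

$$
\frac1{h^2}\int_0^h\!dh_{\rm L}\int_0^h\!dh_{\rm R}\,\frac{I_{\rm S}}{\Delta h}\ge\left(\frac{m_0}S\right)^5AT\left[\ln\frac\Theta h-4\right]. \tag{9}
$$

In the ordered phase we also obtain

$$
\limsup_{0<h_{\rm L}<h_{\rm R}\to0}\ \frac{I_{\rm S}}{T\,\Delta h\ln(T/\Delta h)}\ge A_* . \tag{10}
$$

Thus no Ohmic bound $|I_{\rm S}|\le G|\Delta h|$ with finite $G$ holds in any neighborhood of the magnonic critical point.

*Dynamics of spin transfer.—* The anomaly also appears at finite times and without bias. Set $h_{\rm L}=h_{\rm R}=h$, open the contact at time zero, and let $\hat Q(t)=\hat M_{\rm L}(t)-\hat M_{\rm L}(0)$. We define $L_{11}(t)$ by writing the order-$J_{\rm T}^2$ term of $\langle\hat Q(t)^2\rangle$ as $2Tt\,L_{11}(t)$. This quantity tends to $L_{11}$ as $t\to\infty$, and for every $t>0$ it satisfies

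$$
L_{11}(t)\ge\left(\frac mS\right)^5AT\left[\ln\frac{\Theta}{h+1/t}-4\right]. \tag{11}
$$

At $h=+0$ in the ordered phase, the variance of the transferred spin thus grows at least as $t\ln t$. An Ohmic contact would give linear growth.

For this observable we can also control the tunneling expansion. In the fully coupled system, uniformly in $\mathcal N$,

$$
\left|\langle\hat Q(t)^2\rangle^{1/2}-[2Tt\,L_{11}(t)]^{1/2}\right|\le6J_{\rm T}^2S^4t^2 . \tag{12}
$$

At fixed $T$ and $S$, the $t\ln t$ lower bound therefore holds for the exact dynamics in the window $1\ll Jt\le(J/J_{\rm T})^{2/3}$.

*Linear and planar junctions.—* Now let $\mathcal N_{\rm T}$ bonds of strength $J_{\rm T}$ join corresponding sites along a lattice line or plane. In the ordered phase, the conductance per bond obeys

$$
\begin{aligned}
\liminf_{h\to+0}\sqrt h\,\frac{L_{11}}{\mathcal N_{\rm T}}&\ge\frac{24}{625\pi}\,\frac{J_{\rm T}^2T\,m_0^{9/2}}{\mathcal D^{5/2}}&&\text{(line)},\\
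\liminf_{h\to+0}h\,\frac{L_{11}}{\mathcal N_{\rm T}}&\ge\frac{144}{625\pi^2}\,\frac{J_{\rm T}^2T\,m_0^{4}}{\mathcal D^{2}}&&\text{(plane)}.
\end{aligned} \tag{13}
$$

Interactions therefore cannot reduce the exponents found for free magnons [6].

Three limitations should be kept in mind. First, the results are lower bounds. We have no matching upper bound, so we do not establish the slowing down of spin relaxation predicted in Ref. [5]. Second, the steady-state results concern the coefficient of $J_{\rm T}^2$, as in Refs. [5,6], and do not cover $t\to\infty$ at fixed $J_{\rm T}$. Third, the proof uses identical, translation-invariant reservoirs and does not include the effect of a free surface at the contact.

*Conclusion.—* We have shown that the divergence of the tunneling spin conductance follows from spin-rotation symmetry and spontaneous magnetization. It persists for every spin throughout the ordered phase, including the dense regime that spin-wave theory cannot describe. Its minimum amplitude is set by the bulk magnetization and stiffness, which can be measured independently of the junction.

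## References

[1] S. Krinner, T. Esslinger, and J.-P. Brantut, J. Phys.: Condens. Matter **29**, 343003 (2017).

[2] J.-P. Brantut *et al.*, Science **342**, 713 (2013).

[3] L.-M. Duan, E. Demler, and M. D. Lukin, Phys. Rev. Lett. **91**, 090402 (2003).

[4] T. Fukuhara *et al.*, Nature **502**, 76 (2013); P. N. Jepsen *et al.*, Nature **588**, 403 (2020).

[5] Y. Sekino, Y. Ominato, H. Tajima, S. Uchino, and M. Matsuo, Phys. Rev. Lett. **133**, 163402 (2024), arXiv:2312.04280.

[6] Y. Sekino, Y. Ominato, H. Tajima, S. Uchino, and M. Matsuo, Phys. Rev. A **111**, 033312 (2025), arXiv:2412.10147.

[7] K. Nakata, P. Simon, and D. Loss, Phys. Rev. B **92**, 134425 (2015).

[8] D. J. Papoular, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **94**, 023622 (2016).

[9] J. Oitmaa and E. Bornilla, Phys. Rev. B **53**, 14228 (1996).

[10] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[11] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

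[12] G. Roepstorff, Commun. Math. Phys. **53**, 143 (1977).

[13] S. Stringari, *Sum rules and Bose-Einstein condensation*, arXiv:cond-mat/9311024.

[14] G. D. Mahan, *Many-Particle Physics*, 3rd ed. (Plenum, New York, 2000).

[15] OpenAI, *Bloch's Law for Finite-Range Heisenberg Ferromagnets in Three Dimensions*, preprint (5 October 2026), github.com/openai/math.

[16] B. I. Halperin and P. C. Hohenberg, Phys. Rev. **177**, 952 (1969); **188**, 898 (1969).

[17] M. Campostrini, M. Hasenbusch, A. Pelissetto, P. Rossi, and E. Vicari, Phys. Rev. B **65**, 144520 (2002).

[18] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

---

# Supplemental Materials: Divergent spin conductance by magnonic criticality throughout the ferromagnetic phase

## Tunneling current and spin fluctuations

This section derives Eqs. (2) and (12). Consider one finite FI. Let $|a\rangle$ be common eigenstates of $\hat H$, $\hat M$, and the translations, with energies $\varepsilon_a$ and thermal probabilities $p_a$. For $\hat B=\sum_{\mathbf r}f_{\mathbf r}\hat s^-_{\mathbf r}$, define three positive measures by

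$$
\{\sigma^>,\sigma^<,\nu\}(\omega)=\sum_{a,b}\{p_a,\,p_b,\,\sqrt{p_ap_b}\}\,|\langle b|\hat B|a\rangle|^2\,\delta(\omega-\varepsilon_b+\varepsilon_a). \tag{S1}
$$

We write measures as functions and put $E=\omega+h$. Since $\hat B$ lowers $M$ by one, every term has $p_a/p_b=e^{E/T}$. Hence

$$
\sigma^{\gtrless}=e^{\pm E/2T}\nu,\qquad \rho\equiv\sigma^>-\sigma^<=2\sinh(E/2T)\,\nu . \tag{S2}
$$

A subscript $\mathbf k$ refers to $f_{\mathbf r}=e^{i\mathbf k\cdot\mathbf r}/\sqrt{\mathcal N}$. Without a momentum subscript, $\hat B=\hat s^-_{\mathbf 0}$. Translation invariance gives $\nu=\mathcal N^{-1}\sum_{\mathbf k}\nu_{\mathbf k}$.

The local measures $\sigma^\gtrless$ have masses at most $\|\hat s^-_{\mathbf 0}\|^2$ and second moments at most $\|[\hat H,\hat s^-_{\mathbf 0}]\|^2$, uniformly in $\mathcal N$ and $h$. We can therefore take $\mathcal N\to\infty$ along a subsequence on which they converge weakly, together with $\nu$ and all local correlation functions. The results hold for any such choice, and the state $h=+0$ is defined by a further limit of the same kind. By convexity of the pressure in $h$, every choice gives $m\ge m_0$ and $m\to m_0$ as $h\to+0$, where $m_0$ is the right derivative of the pressure at zero field.

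The initial state is a mixture of eigenstates of $\hat M_{\rm L}$ and $\hat H_{\rm L}+\hat H_{\rm R}$. At order $J_{\rm T}^2$, the value of $M_{\rm L}$ changes only through the term $-\frac12J_{\rm T}(\hat s^+_{\mathbf 0\rm L}\hat s^-_{\mathbf 0\rm R}+{\rm h.c.})$. The probabilities of a change by $\pm1$ in time $t$ are

$$
\begin{aligned}
P_\pm&=\frac{\pi J_{\rm T}^2t}{2}\iint d\omega\,d\omega'\,\delta_t(\Omega)\,\sigma^{\lessgtr}_{\rm L}(\omega)\sigma^{\gtrless}_{\rm R}(\omega')\\
&=\frac{\pi J_{\rm T}^2t}{2}\iint d\omega\,d\omega'\,\delta_t(\Omega)\,e^{\pm(\Omega+\Delta h)/2T}\nu_{\rm L}(\omega)\nu_{\rm R}(\omega'),
\end{aligned}\tag{S3}
$$

where $\Omega=\omega'-\omega$ and $\delta_t(u)=(1-\cos ut)/(\pi tu^2)$. To this order, $\langle\hat Q\rangle=P_+-P_-$ and $\langle\hat Q^2\rangle=P_++P_-$.

The kernel $\delta_t$ is an even probability density. Its tail obeys

$$
\int_{|u|>v}du\,\delta_t(u)\le\frac\gamma v,\qquad \gamma=\frac4{\pi t}. \tag{S4}
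$$

It also defines a positive semidefinite form,

$$
(\mu,\mu')_t\equiv\iint d\omega\,d\omega'\,\delta_t(\Omega)\mu(\omega)\mu'(\omega')
=\int_{-t}^t\frac{ds}{2\pi}\left(1-\frac{|s|}t\right)\tilde\mu(s)^*\tilde\mu'(s), \tag{S5}
$$

where $\tilde\mu(s)=\int d\omega\,e^{-i\omega s}\mu(\omega)$. By Plancherel's theorem, $(\mu,\mu)_t$ increases to $\int\mu^2$ as $t\to\infty$, and the limit is infinite unless $\mu$ has a square-integrable density. For two square-integrable densities, $(\mu,\mu')_t\to\int\mu\mu'$.

The factor $e^{\pm\Omega/2T}$ can be dropped from $P_\pm/t$ as $t\to\infty$. Indeed, $\delta_t(\Omega)|e^{\pm\Omega/2T}-1|$ tends to zero at every $\Omega$. Because $|\Omega|\delta_t(\Omega)\le1/\pi$, it is bounded by $\cosh(\Omega/2T)/(\pi T)$, which is integrable against $\nu_{\rm L}\nu_{\rm R}$ by Eq. (S2). Dominated convergence applies.

Consequently $L_{11}(t)=(P_++P_-)/2Tt$ tends to the conductance in Eq. (2). When $\nu_{\rm L}$ and $\nu_{\rm R}$ are square integrable, $(P_+-P_-)/t$ tends to the current in Eq. (2). At finite $t$ and zero bias, $\cosh(\Omega/2T)\ge1$ gives

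$$
L_{11}(t)\ge\frac{\pi J_{\rm T}^2}{2T}(\nu,\nu)_t . \tag{S6}
$$

We will bound the right side with trial functions. Let $\chi$ be real, bounded, and compactly supported. The relations $(\nu-\chi,\nu-\chi)_t\ge0$ and $(\chi,\chi)_t\le\int\chi^2$ yield

$$
(\nu,\nu)_t\ge2\int d\omega\,(\delta_t*\chi)\,\nu-\int d\omega\,\chi^2 , \tag{S7}
$$

where $*$ denotes convolution.

For Eq. (12), write $\hat Q(t)=\int_0^tds\,\hat I(s)$ with $\hat I=i[\hat H_{\rm T},\hat M_{\rm L}]$. Let $\hat Q_0$ be the same integral with the uncoupled time evolution, so that $\langle\hat Q_0^2\rangle=2TtL_{11}(t)$. By Duhamel's formula, the two integrands differ in norm by at most $2s\|\hat H_{\rm T}\|\|\hat I\|$. Since $\|\hat H_{\rm T}\|\le3J_{\rm T}S^2$ and $\|\hat I\|\le2J_{\rm T}S^2$, we get $\|\hat Q-\hat Q_0\|\le6J_{\rm T}^2S^4t^2$. The triangle inequality for $\langle\hat X^\dagger\hat X\rangle^{1/2}$ gives Eq. (12).

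## Sum rules and single-mode bound

We next prove Eqs. (4) and (5) at finite $\mathcal N$. The sign property follows from Eq. (S2). The first two moments are

$$
\int d\omega\,\rho_{\mathbf k}=\langle[\hat B^\dagger,\hat B]\rangle=2m,\qquad
\int d\omega\,\omega\rho_{\mathbf k}=\langle[\hat B^\dagger,[\hat H,\hat B]]\rangle .
$$

For one bond, the spin algebra gives

$$
[-J\hat{\mathbf s}_{\mathbf r}\cdot\hat{\mathbf s}_{\mathbf r'},\hat B]
=J(f_{\mathbf r}-f_{\mathbf r'})(\hat s^-_{\mathbf r}\hat s^z_{\mathbf r'}-\hat s^z_{\mathbf r}\hat s^-_{\mathbf r'}).
$$

The thermal state is real in the $s^z$ basis, so $\langle\hat s^+_{\mathbf r}\hat s^-_{\mathbf r'}\rangle=\langle\hat s^-_{\mathbf r}\hat s^+_{\mathbf r'}\rangle$ for $\mathbf r\ne\mathbf r'$. Taking the second commutator, we find

$$
\int d\omega\,\omega\rho_{\mathbf k}
=J\sum_{\langle\mathbf r,\mathbf r'\rangle}|f_{\mathbf r}-f_{\mathbf r'}|^2
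\langle\hat{\mathbf s}_{\mathbf r}\cdot\hat{\mathbf s}_{\mathbf r'}+\hat s^z_{\mathbf r}\hat s^z_{\mathbf r'}\rangle
\le2JS^2k^2 . \tag{S8}
$$

The last step uses that both operators in the average are at most $S^2$, and that $\sum|f_{\mathbf r}-f_{\mathbf r'}|^2=\sum_{j=x,y,z}2(1-\cos k_j)\le k^2$.

We prove Eq. (5) in a slightly more general form. Let $\lambda$ be a signed measure with finite support that is nonnegative for $\omega>-h$ and nonpositive for $\omega\le-h$. Suppose that $Z=\int\lambda>0$ and that $\int\omega\lambda\le Z\omega_*$ for some $\omega_*\ge0$. Let $\psi$ be nonnegative, nonincreasing, and convex on $(-h,\infty)$. Then

$$
\int_{\omega>-h}d\omega\,\psi\lambda\ge Z\psi(\omega_*). \tag{S9}
$$

To see this, take a supporting line $\ell(\omega)=\psi(\omega_*)-a(\omega-\omega_*)$ of $\psi$, where $a\ge0$. For $\omega>-h$ we have $\psi\ge\ell$ and $\lambda\ge0$. For $\omega\le-h$ we have $\ell\ge0$ and $\lambda\le0$. Therefore

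$$
\int_{\omega>-h}\psi\lambda\ \ge\ \int_{\mathbb R}\ell\lambda
=Z\psi(\omega_*)+a\left(Z\omega_*-\int\omega\lambda\right)\ge Z\psi(\omega_*).
$$

The choice $\lambda=\rho_{\mathbf k}$ and $\omega_*=JS^2k^2/m$ gives Eq. (5).

## Lower bound for the point contact

Suppose that, for some positive constants $m'$, $D'$, and $k_0\le\pi$, every $\psi$ as above satisfies

$$
\int_{E>0}d\omega\,\psi\rho_{\mathbf k}\ge2m'\psi(D'k^2)\qquad(k\le k_0). \tag{S10}
$$

Equation (5) is the case $m'=m$, $D'=JS^2/m$, $k_0=\pi$. A second case is given in the next section.

Choose a cutoff $0<\Lambda\le\min(4T,D'k_0^2)$, and put $b=2(h+\gamma)$ and $y=\omega+b$. We assume $b<\Lambda$, since otherwise the final bound (S16) is trivial. Our trial functions are

$$
\psi(\omega)=\left(y^{-3/2}-\Lambda^{-3/2}\right)_+,\qquad
\varphi(\omega)=\begin{cases}y^{-1/2},&b/4\le y\le3\Lambda/2,\\0,&\text{otherwise},\end{cases} \tag{S11}
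$$

where $x_+=\max(x,0)$. We first show that

$$
(\delta_t*\varphi)(\omega)\ge2T\sinh(E/2T)\,\psi(\omega)\qquad(E>0). \tag{S12}
$$

Only $y<\Lambda$ needs checking. The definition of $b$ gives $y\ge b/2$ and $E\le y-2\gamma$. For $|u|\le y/2$, both $y+u$ and $y-u$ lie in $[b/4,3\Lambda/2]$. Convexity of $y^{-1/2}$, evenness of $\delta_t$, and Eq. (S4) then give

$$
(\delta_t*\varphi)(\omega)\ge y^{-1/2}\left(1-\frac{2\gamma}y\right)\ge Ey^{-3/2}.
$$

On the other side, $z=E/2T\le2y/\Lambda\le2$, and $\sinh z\le z(1+z^2/4)$ for $0\le z\le2$. Hence

$$
2T\sinh(E/2T)\,\psi\le Ey^{-3/2}\left[1+(y/\Lambda)^2\right]\left[1-(y/\Lambda)^{3/2}\right]\le Ey^{-3/2},
$$

which proves Eq. (S12).

Now sum Eq. (S10) over $\mathbf k$, discarding the nonnegative contributions from $k>k_0$. The function $[\sinh(E/2T)]_+\psi$, extended by zero to $E\le0$, is continuous and compactly supported, so we may take $\mathcal N\to\infty$. Since $\delta_t*\varphi\ge0$ everywhere, Eqs. (S2) and (S12) give

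$$
\int d\omega\,(\delta_t*\varphi)\,\nu\ge2m'T\int\frac{d^3k}{(2\pi)^3}\psi(D'k^2)=cY, \tag{S13}
$$

where

$$
c=\frac{m'T}{2\pi^2D'^{3/2}},\qquad Y=\int_0^\infty d\omega\,\sqrt\omega\,\psi(\omega).
$$

With $v=\sqrt{1-b/\Lambda}$, direct integration yields

$$
Y=\ln\frac\Lambda b+2\ln(1+v)-2v-\frac23v^3\ \ge\ \ln\frac{4\Lambda}b-\frac83 . \tag{S14}
$$

The inequality holds because the sum of the $v$-dependent terms decreases on $[0,1]$. We also have

$$
\int d\omega\,\varphi^2=\ln\frac{6\Lambda}b . \tag{S15}
$$

Taking $\chi=c\varphi$ in Eq. (S7) gives $(\nu,\nu)_t\ge c^2(2Y-\int\varphi^2)$. With Eq. (S6), this becomes

$$
L_{11}(t)\ge\frac{J_{\rm T}^2T\,m'^2}{8\pi^3D'^3}\left[\ln\frac{8\Lambda}{3b}-\frac{16}3\right]. \tag{S16}
$$

For $m'=m$ and $D'=JS^2/m$, the prefactor equals $(m/S)^5AT$. We may take $\Lambda=4\Theta$, because $4\Theta\le4T$ and $4\Theta\le8JS\le\pi^2D'$. Since $b\le(8/\pi)(h+1/t)$, the bracket is at least

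$$
\ln\frac{\Theta}{h+1/t}+\ln\frac{4\pi}3-\frac{16}3\ >\ \ln\frac{\Theta}{h+1/t}-4 .
$$

This proves Eq. (11). Letting $t\to\infty$ proves Eq. (6).

## Renormalized amplitude

To prove Eq. (8), we filter out high frequencies before applying Eq. (S9). Fix $\tau>0$ and define

$$
w(\omega)=\frac{2(1-\cos\omega\tau)}{\omega^2\tau^2}\in[0,1].
$$

This function has the representations

$$
w(\omega)=\frac2{\tau^2}\int_0^\tau ds\,(\tau-s)\cos\omega s,\qquad
\omega w(\omega)=\frac2{\tau^2}\int_0^\tau ds\,\sin\omega s . \tag{S17}
$$

Let $g_{\mathbf r}(s)=\langle[\hat s^+_{\mathbf r}(s),\hat s^-_{\mathbf 0}]\rangle$. The Lieb-Robinson bound [18] gives $|g_{\mathbf r}(s)|\le C_\tau e^{-r/r_0}$ for $|s|\le\tau$, with constants independent of $\mathcal N$ and $h$. Conservation of total spin gives $\sum_{\mathbf r}g_{\mathbf r}(s)=2m$. Using cubic symmetry, we can expand

$$
\int d\omega\,e^{-i\omega s}\rho_{\mathbf k}=\sum_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r}g_{\mathbf r}(s)
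=2m-\frac{k^2}6\sum_{\mathbf r}r^2g_{\mathbf r}(s)+O(k^4).
$$

Combining this with Eqs. (S17) and (7), we obtain

$$
\int d\omega\,w\rho_{\mathbf k}=2m+O(k^2),\qquad
\int d\omega\,\omega w\rho_{\mathbf k}=2\mathcal D_\tau k^2+O(k^4). \tag{S18}
$$

At fixed $\tau$, the remainders are uniform in $\mathcal N$ and $h$.

Because $E\rho_{\mathbf k}\ge0$ and $0\le w\le1$, Eq. (4) implies

$$
0\le\int d\omega\,Ew\rho_{\mathbf k}\le2mh+2JS^2k^2 .
$$

Insert Eq. (S18), take $\mathcal N\to\infty$ and $h\to+0$, divide by $k^2$, and let $k\to0$. This shows $0\le\limsup_{h\to+0}\mathcal D_\tau\le JS^2$ for every $\tau$, and hence $0\le\mathcal D\le JS^2$.

Now let $0<m'<m_0$ and $D'>\mathcal D/m'$. Choose $\tau$ such that $\limsup_{h\to+0}\mathcal D_\tau<m'D'$. By Eq. (S18), there are $h_0>0$ and $0<k_0\le\pi$ such that

$$
\int w\rho_{\mathbf k}\ge2m',\qquad
\int\omega w\rho_{\mathbf k}\le2m'D'k^2\le D'k^2\int w\rho_{\mathbf k}
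$$

for $h\le h_0$, $k\le k_0$, and sufficiently large $\mathcal N$. Apply Eq. (S9) with $\lambda=w\rho_{\mathbf k}$ and $\omega_*=D'k^2$. Since $w\le1$, this establishes Eq. (S10) for these values of $m'$ and $D'$.

Equation (S16) therefore holds for all $h\le h_0$ with the fixed cutoff $\Lambda=\min(4T,D'k_0^2)$. Let $t\to\infty$, divide by $T\ln(T/h)$, and let $h\to+0$. Finally, the limits $m'\to m_0$ and $D'\to\mathcal D/m_0$ give Eq. (8).

## Current at finite bias

Let $\nu_{h'}$ be the local measure at field $h'\in(0,h]$, with the infinite-volume states chosen measurably in $h'$. By assumption, each $\nu_{h'}$ is square integrable. Put $\bar\nu=h^{-1}\int_0^hdh'\,\nu_{h'}$. All integrands are nonnegative, so Eq. (2) and $\sinh x/x\ge1$ give

$$
\frac1{h^2}\int_0^h\!dh_{\rm L}\int_0^h\!dh_{\rm R}\,\frac{I_{\rm S}}{\Delta h}
\ge\frac{\pi J_{\rm T}^2}{2T}\int\bar\nu^2
\ge\frac{\pi J_{\rm T}^2}{2T}\left[2c\int\varphi\bar\nu-c^2\int\varphi^2\right]. \tag{S19}
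$$

We use the same functions (S11) for all $h'$, with $\gamma=0$ and $b=2h$. The proof of Eq. (S12) used the field only through $y\ge b/2$ and $E\le y-2\gamma$. Both remain true for $E=\omega+h'>0$. Thus Eq. (S13) holds in the form $\int\varphi\nu_{h'}\ge cY$ for each $h'$, and the right side of Eq. (S19) is at least the right side of Eq. (S16).

Since the magnetization at $h'$ is at least $m_0$, we may use $m'=m_0$ and $D'=JS^2/m_0$. This proves Eq. (9). For $h\le h_0$ we may instead use the constants of the previous section. The average in Eq. (S19), divided by $T\ln(T/h)$, then has a lower limit of at least $A_*$ as $h\to+0$.

Suppose that Eq. (10) were false. The ratio $I_{\rm S}/\Delta h$ is symmetric in the two fields, so there would be an $A'<A_*$ with $I_{\rm S}/\Delta h\le A'T\ln(T/|\Delta h|)$ for all small, unequal fields. The average would then be at most $A'T[\ln(T/h)+3/2]$, which is a contradiction.

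## Linear and planar junctions

Let the bonds occupy a coordinate line ($p=1$) or plane ($p=2$), denoted by $\Gamma$. For a momentum $\mathbf q$ along $\Gamma$, define $\hat B_{\mathbf q}=\mathcal N_{\rm T}^{-1/2}\sum_{\mathbf r\in\Gamma}e^{i\mathbf q\cdot\mathbf r}\hat s^-_{\mathbf r}$. The spin-flip part of the coupling is

$$
-\frac{J_{\rm T}}2\sum_{\mathbf q}\left(\hat B^\dagger_{\mathbf q\rm L}\hat B_{\mathbf q\rm R}+{\rm h.c.}\right).
$$

Different $\mathbf q$ lead to orthogonal final states, so Eq. (S6) becomes

$$
\frac{L_{11}(t)}{\mathcal N_{\rm T}}\ge\frac{\pi J_{\rm T}^2}{2T}\frac1{\mathcal N_{\rm T}}\sum_{\mathbf q}(\nu_{\mathbf q},\nu_{\mathbf q})_t,\qquad
\nu_{\mathbf q}=\frac{\mathcal N_{\rm T}}{\mathcal N}\sum_{\mathbf k_\perp}\nu_{(\mathbf q,\mathbf k_\perp)} . \tag{S20}
$$

In Eq. (13), $L_{11}/\mathcal N_{\rm T}$ denotes the lower limit of the left side as $\mathcal N\to\infty$ and then $t\to\infty$.

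Take $m'$, $D'$, and $k_0$ as in the section on the renormalized amplitude, and fix $0<\Lambda\le D'k_0^2$. Put $E_q=h+D'q^2$ and $u_q=5E_q/p$. We keep only the momenta with $u_q\le\Lambda$ and use

$$
\psi_q=(u_q-E)_+,\qquad \varphi_q=2T[\sinh(E/2T)]_+\,\psi_q .
$$

With $K=[(2T/\Lambda)\sinh(\Lambda/2T)]^2$, we have

$$
\int\varphi_q^2\le K\int_0^{u_q}dE\,E^2(u_q-E)^2=\frac{Ku_q^5}{30}.
$$

Up to a Riemann-sum error that vanishes uniformly in $\mathbf q$ as $\mathcal N\to\infty$, Eq. (S10) gives $\int\varphi_q\nu_{\mathbf q}\ge W_q$, where

$$
W_q=2m'T\int\frac{d^{3-p}k_\perp}{(2\pi)^{3-p}}(u_q-E_q-D'k_\perp^2)_+
=\begin{cases}\dfrac{4m'TE_q^2}{\pi D'},&p=1,\\[2ex]\dfrac{\sqrt6\,m'TE_q^{3/2}}{\pi\sqrt{D'}},&p=2.\end{cases} \tag{S21}
$$

Apply Eq. (S7) with $\chi_q=30W_q\varphi_q/(Ku_q^5)$. At fixed $h>0$ these functions are uniformly bounded and uniformly Lipschitz. Hence $\delta_t*\chi_q\to\chi_q$ uniformly in $\omega$ and $\mathbf q$ as $t\to\infty$. The measure $\mathcal N_{\rm T}^{-1}\sum_{\mathbf q}\nu_{\mathbf q}=\nu$ has bounded mass, so the error made in dropping the convolution vanishes in that limit. We obtain

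$$
\frac{L_{11}}{\mathcal N_{\rm T}}\ge\frac{\pi J_{\rm T}^2}{2TK}\int_{u_q\le\Lambda}\frac{d^pq}{(2\pi)^p}\frac{30W_q^2}{u_q^5},\qquad
\frac{30W_q^2}{u_q^5}=\frac{m'^2T^2}{625\pi^2}\times\begin{cases}\dfrac{96}{D'^2E_q},&p=1,\\[2ex]\dfrac{1152}{D'E_q^2},&p=2.\end{cases} \tag{S22}
$$

The unrestricted momentum integrals are

$$
\int\frac{dq}{2\pi}\frac1{E_q}=\frac1{2\sqrt{D'h}},\qquad
\int\frac{d^2q}{(2\pi)^2}\frac1{E_q^2}=\frac1{4\pi D'h}.
$$

The restriction $u_q\le\Lambda$ changes them only by terms that stay bounded as $h\to+0$. We multiply Eq. (S22) by $h^{p/2}$ and let $h\to+0$. We then let $\Lambda\to0$, so that $K\to1$. The limits $m'\to m_0$ and $D'\to\mathcal D/m_0$ give Eq. (13).
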